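# Soergel's categorification theorem by clearing denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Soergel's categorification theorem for an arbitrary Coxeter system, including the Hom formula and the classification of indecomposable bimodules. Two elementary upper bounds for the Hilbert series of a Bott–Samelson bimodule, applied in succession, return the series we started with. Both bounds are therefore equalities, and the theorem follows. The proof needs no dihedral decompositions, Ext groups, braid morphisms or light leaves.

## 1. Introduction

### 1.1. The theorems

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $\ell$, Bruhat order $<$ and set of reflections $\mathcal T$. Its Hecke algebra $\mathcal H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $T_x$, with $T_s^2=v^{-2}+(v^{-2}-1)T_s$.

Let $V$ be a finite-dimensional representation of $W$ over a field $k$ of characteristic $\ne2$, in which the fixed space $V^t$ of each $t\in\mathcal T$ is a hyperplane $\ker\alpha_t$. Call $V$

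- *reflection faithful* if $V^w$ has codimension at least $2$ for all $w\notin\mathcal T\cup\{e\}$;
- *reflection vector faithful* if distinct reflections have distinct $(-1)$-eigenlines in $V$.

Let $R=\operatorname{Sym}V^*$, with $V^*$ in degree $2$, and write $f^x=f\circ x$. Let $\mathcal R$ be the category of graded $R$-bimodules over $k$ that are finitely generated on both sides. Shifts are given by $M(n)^d=M^{d+n}$, and $\operatorname{Hom}$ is the graded module of bimodule maps of all degrees. *Free* always means graded free as a right $R$-module. Put

$$\operatorname{gdim}M=\sum_d(\dim M^d)\,v^d,\qquad \operatorname{rk}M=\operatorname{gdim}(M/MR_{>0}).$$

Let $R_x$ be the right module $R$ with left action $f\cdot m=mf^x$, and let

$$\Gamma_xM=\operatorname{Hom}(R_x,M)=\{m\in M: fm=mf^x\text{ for all }f\in R\}.$$

The dual $DM$ is the bimodule of right $R$-linear maps $M\to R$, with $(f\varphi g)(m)=\varphi(fmg)$. Thus $\operatorname{Hom}(M,R_x)=\Gamma_xDM$.

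For $s\in S$ put $\theta_sM=R\otimes_{R^s}M(1)$. The bimodules $\theta_{s_1}\cdots\theta_{s_n}R$ are the *Bott–Samelson bimodules*. Direct summands of finite sums of their shifts form the category $\mathcal B$ of *Soergel bimodules*. We write $K(\mathcal B)$ and $K(\mathcal R)$ for the split Grothendieck rings. For $V$ reflection faithful, define

$$\operatorname{ch}M=\sum_x\operatorname{rk}\operatorname{Hom}(M,R_x)\,T_x,\qquad \chi(M)=\sum_x\operatorname{rk}(\Gamma_xM)\,T_x,$$

the first for $M\in\mathcal R$ and the second for free $M$. The sums are finite because the characters $f\mapsto f^x$ are distinct.

**Theorem A.** *Let $V$ be reflection faithful.*

1. *For $M,N\in\mathcal B$, the module $\operatorname{Hom}(M,N)$ is free of rank $(\operatorname{ch}M,\chi(N))$. Here $(\ ,\ )$ is the bilinear form with $(T_x,T_y)=\delta_{xy}v^{-2\ell(x)}$.*
2. *For each $x\in W$ there is, up to isomorphism, a unique indecomposable $B_x\in\mathcal B$ with*
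$$\chi(B_x)\in v^{\ell(x)}T_x+\sum_{y<x}\mathbb Z[v^{\pm1}]\,T_y.$$
*It satisfies $DB_x\cong B_x$. Every indecomposable object of $\mathcal B$ is isomorphic to exactly one $B_x(n)$.*
3. *The map $\operatorname{ch}:K(\mathcal B)\to\mathcal H$ is a ring isomorphism. It sends $[R(1)]$ to $v$ and $[R\otimes_{R^s}R]$ to $T_s+1$.*

**Theorem B.** *Let $V$ be reflection vector faithful. There is a unique ring homomorphism $\mathcal E:\mathcal H\to K(\mathcal R)$ with $\mathcal E(v)=[R(1)]$ and $\mathcal E(T_s+1)=[R\otimes_{R^s}R]$ for all $s\in S$.*

These theorems are due to Soergel [S], who assumes $k$ infinite. We use the numbering of the arXiv version of [S]. Theorem B is his Theorem 1.10. By A(3), $\operatorname{ch}$ is left inverse to $\mathcal E$, which is his Theorem 5.3. By A(3) and Krull–Schmidt, $\mathcal B$ consists exactly of his "special" bimodules, those whose class lies in the image of $\mathcal E$. Together with A(2), this gives his Satz 6.14.

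Soergel's Hom formula (Theorem 5.15) allows one argument to be any bimodule with a suitable flag. We prove that form in the appendix. It is not needed for Theorems A and B.

### 1.2. Previous proofs

Soergel [S], extending [S92], first decomposes bimodules explicitly for dihedral groups. He then computes extensions between the $R_x$, reorders support filtrations, and obtains the Hom formula. For the classification he also determines the localizations of his bimodules at each reflecting hyperplane. Fiebig [F] builds on these results to identify Soergel bimodules with the projectives in an exact category.

Elias and Williamson [EW] prove the categorification theorem for a diagrammatic category, by showing that double leaves form a basis of its morphism spaces. The most direct proof for bimodules that I know is Abe's [A]. He obtains braid morphisms from the dihedral case and uses them to construct Libedinsky's light leaves [L1]. He then proves that these are linearly independent and counts dimensions. Both [EW] and [A] also treat more general realizations, which we do not consider.

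### 1.3. What is new

The new contribution is the argument of §3, which replaces all these constructions.

Let $p_x$ be the product of the inversion roots of $x$. Near the end of his paper, Soergel shows that for $B\in\mathcal B$ the module $\Gamma_xB$ is $p_x$ times the $x$-layer of the support filtration [S, Satz 6.6]. He proves one inclusion by localization and deduces equality from the Hom formula.

We start from the *opposite* inclusion. It holds for every free bimodule that splits generically into twisted diagonals, and it follows from unique factorization in $R$. Combined with one left exact sequence, it gives freeness, the filtration and the character formula in a single induction.

Several ideas are borrowed:

- For finite $W$, the opposite inclusion is visible in [S, Bemerkung 6.7], by a different argument.
- Checking integrality one prime at a time is standard for moment graphs [F].
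- Comparison with the total rank of a Bott–Samelson bimodule occurs in [A]. There it is applied to lower bounds, which require constructing morphisms. We use only upper bounds.
- The deductions in §4, by adjunction and lifting, follow [S], [F] and [A].
- Reduction to a subrepresentation, used in §5, is due to Libedinsky [L2].

No result about Soergel bimodules is assumed. From algebra we use unique factorization, freeness of finitely generated graded projective $R$-modules, and Fitting's lemma and Krull–Schmidt in $\mathcal R$. The last two hold because degree-zero endomorphism rings are finite-dimensional. We also use textbook facts on Coxeter groups and Hecke algebras [BB, H]. In particular, for $t\in\mathcal T$ the lengths of $x$ and $xt$ have opposite parity, and exactly $\ell(x)$ reflections $t$ satisfy $\ell(xt)<\ell(x)$.

## 2. Formal preliminaries

Until §5, $V$ is reflection faithful.

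Put $b_s=v(T_s+1)$. If $\ell(sx)>\ell(x)$, then

$$b_s(aT_x+a'T_{sx})=(va+v^{-1}a')(T_x+T_{sx}).\tag{1}$$

Hence $(b_sT_x,T_{sx})=v^{-2\ell(x)-1}=(T_x,b_sT_{sx})$, so left multiplication by $b_s$ is self-adjoint.

When $s$ is fixed we write $\alpha=\alpha_s$. Then $R=R^s\oplus\alpha R^s$ and $\alpha^2\in R^s$. So every element of $\theta_sM$ is uniquely of the form $1\otimes m+\alpha\otimes m'$, and

$$\operatorname{gdim}\theta_sM=(v+v^{-1})\operatorname{gdim}M.\tag{2}$$

Write $\operatorname{Hom}_s$ for maps of $(R^s,R)$-bimodules.

**Lemma 1.** *For $M,N\in\mathcal R$,*

$$\operatorname{Hom}(\theta_sM,N)\cong\operatorname{Hom}_s(M,N)(-1)\cong\operatorname{Hom}(M,\theta_sN),\qquad D\theta_sM\cong\theta_sDM.$$

*In particular, Bott–Samelson bimodules are self-dual, and $D$ preserves $\mathcal B$.*

*Proof.* The first isomorphism is extension of scalars. For the second, $m\mapsto\alpha\otimes\varphi(m)+1\otimes\psi(m)$ is a bimodule map exactly when $\varphi\in\operatorname{Hom}_s(M,N)$ and $\psi(m)=\varphi(\alpha m)$.

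For the third, put $\partial(a+\alpha a')=a'$ for $a,a'\in R^s$. The pairing $\langle f\otimes\varphi,g\otimes m\rangle=\varphi(\partial(fg)m)$ defines a degree-zero bimodule map $\theta_sDM\to D\theta_sM$. It is bijective because $\partial1=\partial\alpha^2=0$ and $\partial\alpha=1$. ∎

Let $Q$ be the fraction field of $R$. Call $M\in\mathcal R$ a *lattice* if it is free and

$$M\otimes_RQ=\bigoplus_{x\in W}M_Q^x,\qquad M_Q^x=\{m\in M\otimes_RQ: fm=mf^x\text{ for all }f\in R\}.$$

We write $m=\sum_x m_x$ for the corresponding decomposition of an element.

Sums, shifts and summands of lattices are lattices. If $M$ is a lattice, so is $\theta_sM$. Indeed, for $m\in M_Q^x$ the elements

$$\alpha\otimes m+1\otimes m\alpha^x,\qquad \alpha\otimes m-1\otimes m\alpha^x\tag{3}$$

lie in the components indexed by $x$ and $sx$ respectively, and such elements span over $Q$. Hence every Soergel bimodule is a lattice.

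## 3. Two inequalities

**Lemma 2 (clearing denominators).** *Let $M$ be a lattice, $m\in M$ and $x\in W$. Then*

$$m_x\prod_{t\in\mathcal T,\ m_{xt}\ne0}\alpha_t\ \in\ M.$$

*Proof.* For $y\ne x$ and $\lambda\in V^*$, consider the operator $u\mapsto\lambda u-u\lambda^y$. It preserves $M$ and each component of $M\otimes_RQ$. It kills $M_Q^y$, and it multiplies $M_Q^x$ by $\mu_y=\lambda^x-\lambda^y$. By choosing $\lambda$, we can make $\mu_y$ any linear form vanishing on $V^{x^{-1}y}$. Applying one such operator for each $y\neq x$ with $m_y\ne0$ gives

$$m_x\prod_{y\ne x,\ m_y\ne0}\mu_y\ \in\ M.\tag{4}$$

Fix an irreducible $\pi\in R$. For $y=xt$ with $t\in\mathcal T$, take $\mu_y=\alpha_t$. For every other $y$, the possible $\mu_y$ form a space of dimension at least $2$, so we can take one not divisible by $\pi$.

By (4), the coordinates of $m_x\prod\alpha_t$ in an $R$-basis of $M$ have denominators prime to $\pi$. This holds for every $\pi$, so the coordinates lie in $R$. ∎

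Filter a lattice $M$ by the graded subbimodules

$$M_{\le i}=\{m\in M: m_y=0\text{ whenever }\ell(y)>i\},\qquad \operatorname{gr}_iM=M_{\le i}/M_{\le i-1}.$$

Let $p_x=\prod_{\ell(xt)<\ell(x)}\alpha_t$, which has degree $2\ell(x)$. Suppose that $m\in M_{\le i}$ and $\ell(x)=i$. By parity, $m_{xt}\ne0$ forces $\ell(xt)<\ell(x)$. Lemma 2 therefore gives $m_xp_x\in\Gamma_xM$, and we get a natural injective bimodule map

$$\operatorname{gr}_iM\hookrightarrow\bigoplus_{\ell(x)=i}(\Gamma_xM)(2i),\qquad m\mapsto(m_xp_x)_x.\tag{5}$$

It has degree zero, since the operators used in (4) are homogeneous. Summing over $i$ gives our first inequality, understood coefficientwise:

$$\operatorname{gdim}M\le\sum_xv^{-2\ell(x)}\operatorname{gdim}\Gamma_xM.\tag{I}$$

Equality holds exactly when all the maps (5) are bijective.

**Proposition 3.** *For every $M\in\mathcal B$, the maps (5) are bijective, every $\Gamma_xM$ is free, and $\chi(\theta_sM)=b_s\chi(M)$ for all $s\in S$.*

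*Proof.* The first two properties hold for $R$ and pass to sums, shifts and summands. So it suffices to assume them for $M$, and to prove them for $\theta_sM$ together with the formula for $\chi$.

Let $U=\{x:\ell(sx)>\ell(x)\}$. For $x\in U$ put

$$E_x=\{m\in M: fm=mf^x\text{ for all }f\in R^s\}.$$

This module is both $\operatorname{Hom}_s(R_x,M)$ and $\operatorname{Hom}_s(R_{sx},M)$. By Lemma 1, as right modules,

$$\Gamma_x\theta_sM\cong E_x(-1)\cong\Gamma_{sx}\theta_sM.\tag{6}$$

For $m\in E_x$ put $\delta(m)=\alpha m-m\alpha^x$. Since $\alpha^2\in R^s$, we have $\alpha\,\delta(m)=-\delta(m)\alpha^x$. So there is an exact sequence

$$0\to\Gamma_xM\to E_x\xrightarrow{\ \delta\ }(\Gamma_{sx}M)(2).$$

It gives our second inequality:

$$\operatorname{gdim}E_x\le\operatorname{gdim}\Gamma_xM+v^{-2}\operatorname{gdim}\Gamma_{sx}M.\tag{II}$$

Apply (I) to $\theta_sM$ and substitute (6). Then use (II), the hypothesis on $M$, and (2):

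$$\begin{aligned}
\operatorname{gdim}\theta_sM&\le(v+v^{-1})\sum_{x\in U}v^{-2\ell(x)}\operatorname{gdim}E_x\\
&\le(v+v^{-1})\sum_{x\in W}v^{-2\ell(x)}\operatorname{gdim}\Gamma_xM\\
&=(v+v^{-1})\operatorname{gdim}M\\
&=\operatorname{gdim}\theta_sM.
\end{aligned}$$

Both inequalities are therefore equalities. The first says that the maps (5) are bijective for $\theta_sM$. The second says that every $\delta$ is onto. Since $\Gamma_{sx}M$ is free, it follows that $E_x\cong\Gamma_xM\oplus(\Gamma_{sx}M)(2)$ as right modules.

By (6), both $\Gamma_x\theta_sM$ and $\Gamma_{sx}\theta_sM$ are free of rank $v\operatorname{rk}\Gamma_xM+v^{-1}\operatorname{rk}\Gamma_{sx}M$. By (1), this says that $\chi(\theta_sM)=b_s\chi(M)$. ∎

In particular, a Bott–Samelson bimodule $B=\theta_{s_1}\cdots\theta_{s_n}R$, being self-dual, satisfies

$$\operatorname{ch}B=\chi(DB)=\chi(B)=b_{s_1}\cdots b_{s_n}.\tag{7}$$

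## 4. Proof of Theorem A

**The Hom formula.** Let $M,N\in\mathcal B$. By Proposition 3, each $\operatorname{Hom}(M,R_x)=\Gamma_xDM$ is free, and (5) identifies $\operatorname{gr}_iN$ with a sum of shifts of the $R_x$. So each $\operatorname{Hom}(M,\operatorname{gr}_iN)$ is free, and

$$\sum_i\operatorname{rk}\operatorname{Hom}(M,\operatorname{gr}_iN)=(\operatorname{ch}M,\chi(N)).\tag{8}$$

Part (1) will therefore follow from the claim that

$$\operatorname{Hom}(M,N_{\le i})\to\operatorname{Hom}(M,\operatorname{gr}_iN)\quad\text{is onto for every }i.\tag{9}$$

The claim passes to sums, shifts and summands in $M$, so let $M=\theta_{s_1}\cdots\theta_{s_n}R$. By Lemma 1,

$$\operatorname{Hom}(M,N)\cong\Gamma_e(\theta_{s_n}\cdots\theta_{s_1}N).$$

By Proposition 3, this module is free of rank

$$(1,b_{s_n}\cdots b_{s_1}\chi(N))=(b_{s_1}\cdots b_{s_n},\chi(N))=(\operatorname{ch}M,\chi(N)).$$

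Comparison with (8) gives $\operatorname{gdim}\operatorname{Hom}(M,N)=\sum_i\operatorname{gdim}\operatorname{Hom}(M,\operatorname{gr}_iN)$. By left exactness, the left side is also the sum of the graded dimensions of the images of the maps in (9). So these maps are onto.

**The classification.** Let $B$ be the Bott–Samelson bimodule of a reduced word for $x$. By (7), $\chi(B)$ is $v^{\ell(x)}T_x$ plus a combination of the $T_y$ with $y<x$. Decompose $B$ into indecomposables. Exactly one summand has $\Gamma_x\ne0$; call it $B_x$. Then $\chi(B_x)$ has the required form. By (5), the top nonzero layer of $B_x$ is $\nabla_x:=R_x(\ell(x))$.

Now let $M\in\mathcal B$ be indecomposable. After shifting $M$, we may assume that its top nonzero layer has a direct summand $\nabla_x$ for some $x$. We obtain surjections

$$M\xrightarrow{\ q\ }\nabla_x\xleftarrow{\ q'\ }B_x.$$

Apply (9) to the top layers of $M$ and of $B_x$. It gives degree-zero maps $f:B_x\to M$ and $g:M\to B_x$ with $qf=q'$ and $q'g=q$. Then $qfg=q$ and $q'gf=q'$, so neither $fg$ nor $gf$ is nilpotent. By Fitting's lemma both are invertible, and $M\cong B_x$.

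The leading term $v^{\ell(x)-n}T_x$ of $\chi(B_x(n))$ determines $x$ and $n$, which proves the uniqueness statements. Finally, $DB_x$ is an indecomposable summand of $DB\cong B$, and $\Gamma_xDB_x=\operatorname{Hom}(B_x,R_x)\ne0$. Hence $DB_x\cong B_x$. This proves (2).

**The Grothendieck ring.** Let $v$ act on $K(\mathcal B)$ by the shift $(1)$. Then $\operatorname{ch}$ is $\mathbb Z[v^{\pm1}]$-linear. It sends the basis $[B_x]$ to the elements $\chi(DB_x)=\chi(B_x)$, which form a basis of $\mathcal H$ by triangularity. So it is bijective.

Products of the $b_s$ span $\mathcal H$, so by (7) the Bott–Samelson classes span $K(\mathcal B)$. On these classes $\operatorname{ch}$ is multiplicative, again by (7). It is therefore a ring isomorphism. It sends $[R\otimes_{R^s}R]=v^{-1}[\theta_sR]$ to $v^{-1}b_s=T_s+1$. This proves (3). ∎

## 5. Proof of Theorem B

Uniqueness is clear. For existence we must check the quadratic and braid relations of $\mathcal H$. Each involves only a finite standard parabolic subgroup of rank at most $2$, so we may assume that $W$ is such a group. In rank $1$, $V$ is reflection faithful and Theorem A applies. So let $S=\{s,t\}$.

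The elements of odd length are reflections. If $w\ne e$ has even length, then $s$ and $sw$ are distinct reflections. For $\xi\in V^w$, the vector $s\xi-\xi=sw\xi-\xi$ lies on both their $(-1)$-eigenlines, so it is zero. Thus $V^w\subset V^s$, and likewise $V^w\subset V^t$. If $V^s\ne V^t$, it follows that $V$ is reflection faithful, and Theorem A applies.

Suppose instead that $V^s=V^t=\ker\alpha$. Write $s\xi=\xi-\alpha(\xi)a$ and $t\xi=\xi-\alpha(\xi)b$, where $\alpha(a)=\alpha(b)=2$ and $a\ne b$. Then

$$(st)^j\xi=\xi+j\alpha(\xi)(a-b).$$

Since $st$ has finite order, $k$ has characteristic $p\ge3$ dividing that order. Define involutions of $V'=V\oplus k$ by

$$s(\xi,c)=(s\xi,c),\qquad t(\xi,c)=(t\xi+cb,c).$$

Their product acts trivially on the three factors of $0\subset\ker\alpha\subset V\subset V'$. Hence $(st)^p-1=(st-1)^p=0$, and $W$ acts on $V'$.

The action on $V'/V$ is trivial, so the reflections keep their $(-1)$-eigenspaces. Moreover, $s$ fixes $(0,1)$ and $t$ does not. By the previous case, $V'$ is reflection faithful, so the relations hold for $V'$.

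Write each relation in terms of $v,b_s,b_t$, and move the negative terms to the other side. By Krull–Schmidt, it becomes an isomorphism between sums of shifted Bott–Samelson bimodules for $V'$.

The coordinate $c$ is $W$-invariant, so it acts in the same way on both sides of these bimodules. Also $R=\operatorname{Sym}(V'^*)/(c)$. The bases $\{1,\alpha_s\}$ and $\{1,\alpha_t\}$ show that reduction modulo $c$ commutes with $\theta_s$ and $\theta_t$. Reducing our isomorphisms modulo $c$ therefore gives the relations for $V$. ∎

## Appendix. The Hom formula for arbitrary flags

Let $V$ be reflection faithful again. A *$\nabla$-flag* of $N\in\mathcal R$ is a chain of graded subbimodules $0=N_{-1}\subset N_0\subset\dots\subset N_r=N$ with

$$N_i/N_{i-1}=\bigoplus_{\ell(x)=i}N[x],$$

where each $N[x]$ is a finite sum of shifts of $R_x$. Such an $N$ is a lattice, because $R$ acts from the left on the factors $N[x]\otimes_RQ$ by distinct characters. Moreover $N_i=N_{\le i}$, so $\Gamma_eN=N[e]$. Put

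$$h_\nabla(N)=\sum_xv^{2\ell(x)}\operatorname{rk}N[x]\;T_x.$$

A *$\Delta$-flag* is defined in the same way, with the lengths in the opposite order. If $M$ has a $\Delta$-flag, then $DM$ has a $\nabla$-flag, and we put $h_\Delta(M)=h_\nabla(DM)$.

These are the flags and characters of Soergel's categories $\mathcal F_\nabla$ and $\mathcal F_\Delta$. By Proposition 3 and duality, objects of $\mathcal B$ have both flags, with $h_\nabla=\chi$ and $h_\Delta=\operatorname{ch}$.

**Theorem C** ([S, Theorem 5.15]). *Suppose that $M\in\mathcal B$ and $N$ has a $\nabla$-flag, or that $M$ has a $\Delta$-flag and $N\in\mathcal B$. Then $\operatorname{Hom}(M,N)$ is free of rank $(h_\Delta(M),h_\nabla(N))$.*

*Proof.* Since $\operatorname{Hom}(M,N)\cong\operatorname{Hom}(DN,DM)$, it suffices to treat the first case. The proof of A(1) applies unchanged, with $h_\nabla$ in place of $\chi$, once we know that $\theta_sN$ has a $\nabla$-flag with $h_\nabla(\theta_sN)=b_sh_\nabla(N)$. To show this we follow the plan of [S, Proposition 5.7], with Lemma 2 replacing the Ext computation.

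Insert $F_i$ between $N_{i-1}$ and $N_i$, so that $F_i/N_{i-1}$ is the sum of the $N[x]$ with $\ell(sx)<\ell(x)=i$. Thus $F_0=0$ and $F_{r+1}=N$. Fix $i$, and put $L=F_{i+1}/F_i$ and $Y=\{y:\ell(y)=i<\ell(sy)\}$. Then $L$ is a lattice, and there is an exact sequence

$$0\to\bigoplus_{y\in Y}N[y]\to L\to\bigoplus_{y\in Y}N[sy]\to0.\tag{10}$$

We claim that (10) splits over $(R^s,R)$. Lift an element of a homogeneous basis of $N[sy]$ to a homogeneous $m\in L$. Its nonzero components are indexed by elements of $Y\cup\{sy\}$.

Let $z\in Y\setminus\{y\}$. By parity, no element of $Y$ has the form $zt$ with $t\in\mathcal T$. Nor does $sy$. Otherwise the strong exchange condition would give $z$ by deleting one letter from a reduced word $ss_1\cdots s_i$ for $sy$, forcing $z=y$ or $\ell(sz)<\ell(z)$. So $m_z\in L$ by Lemma 2, and $m_z$ maps to zero in the quotient of (10).

Subtracting these $m_z$, we may assume that $m=m_y+m_{sy}$. Then $fm=mf^{sy}$ for all $f\in R^s$, so these lifts split (10).

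It follows that $\theta_sL\cong\bigoplus_{y\in Y}\theta_s(N[y]\oplus N[sy])$. Now $\theta_sR_{sy}=\theta_sR_y$, and the first element in (3), with $m=1$, gives an exact sequence

$$0\to R_y(-1)\to\theta_sR_y\to R_{sy}(1)\to0.$$

Use these sequences to refine the filtration of $\theta_sN$ by the $\theta_sF_i$. The resulting factors have indices of lengths $0,1,1,2,2,\dots$. Merge consecutive factors of equal length. Each merged factor is a lattice whose indices all have the same length, so by Lemma 2 it is the direct sum of its submodules $\Gamma_x$.

Thus $\theta_sN$ has a $\nabla$-flag. For $y\in Y$, putting $a=\operatorname{rk}N[y]+\operatorname{rk}N[sy]$, we have

$$\operatorname{rk}(\theta_sN)[y]=va,\qquad \operatorname{rk}(\theta_sN)[sy]=v^{-1}a.$$

By (1), this says that $h_\nabla(\theta_sN)=b_sh_\nabla(N)$. ∎

## References

[A] N. Abe, *A bimodule description of the Hecke category*, Compos. Math. 157 (2021); arXiv:1901.02336.

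[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005, Chapters 1–2.

[EW] B. Elias and G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016); arXiv:1309.0865.

[F] P. Fiebig, *The combinatorics of Coxeter categories*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0512176.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990, Chapters 5 and 7.

[L1] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008); arXiv:0707.3603.

[L2] N. Libedinsky, *Équivalences entre conjectures de Soergel*, J. Algebra 320 (2008); arXiv:0802.3031.

[S92] W. Soergel, *The combinatorics of Harish-Chandra bimodules*, J. Reine Angew. Math. 429 (1992).

[S] W. Soergel, *Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007); arXiv:math/0403496.
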